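\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[A short proof of Tian's bound]{A short proof of Tian's bound on the
Abbes--Saito filtration of a finite flat group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite flat, generically \'etale group scheme over a complete
discrete valuation ring of residue characteristic $p>0$. When $G$ has $p$-power
order, Tian showed that its Abbes--Saito filtration vanishes beyond
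$\frac{p}{p-1}\deg(G)$. His proof embeds $G$ in an abelian scheme and uses
$p$-typical formal groups. We derive the bound from an elementary property of
the augmentation ideal $J$ of $G$: a scalar that kills $J/J^2$ also kills
$J/J^p$. The argument allows one to replace the degree by the exponent of the
module of invariant differentials.
\end{abstract}
\maketitle

Let $K$ be a complete discretely valued field with ring of integers $\cO_K$,
uniformizer $\pi$ and residue characteristic $p>0$. A finite flat group scheme
$G$ over $\cO_K$ with \'etale generic fiber carries a decreasing filtration
$(G^a)_{a\in\Q_{\geq0}}$ by flat closed subgroups, the Abbes--Saito filtration
\cite{AS02,AS03,AM}, whose definition is recalled in Section 1. The module
$\omega_G$ of invariant differentials has finite length. Writing
$\omega_G\simeq\bigoplus_i\cO_K/(\pi^{s_i})$, we put
\[
\deg(G)=\sum_i s_i,\qquad
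s(G)=\min\{s\in\Z_{\geq0}\mid \pi^s\omega_G=0\},
\]
so that $s(G)\leq\deg(G)$. This note gives a short proof of the following result.

\begin{thm}\label{main}
Let $G$ be a finite flat group scheme over $\cO_K$ with \'etale generic fiber.
Then $G^a=0$ for every rational $a>\frac{p}{p-1}s(G)$, and in particular for
every rational $a>\frac{p}{p-1}\deg(G)$.
\end{thm}

The bound by the degree, for $G$ of $p$-power order, is the main theorem of Tian
\cite[Thm.~0.1]{Ti}. As in his theorem, there is no restriction on $p$, on the
characteristic of $K$, or on the residue field. Our proof does not use
commutativity of $G$ either.

The bound is attained. Let $E=\Spec(\cO_K[T]/(T^p-\pi^sT))$ be a Tate--Oort
group scheme \cite{TO} with $s>0$, and let $G$ be the product of $d\geq1$ copies
of $E$. Then $s(G)=s$ and $\deg(G)=ds$. For $a=\frac{ps}{p-1}$, the $a$-th
tubular neighborhood of $G$ contains the closed polydisc of radius
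$|\pi|^{s/(p-1)}$, which contains $G(\Kb)$, so $G^a=G$. For groups not killed by
$p$ one can sometimes do better. If $K$ has characteristic $0$ and absolute
ramification index $e$, and $G$ is commutative and killed by $p^n$, Hattori
\cite[Thm.~7]{Ha06} obtains $G^a=0$ for $a>en+\frac{e}{p-1}$.
Theorem \ref{main} contains the case $n=1$ of his result, since then
$s(G)\leq e$, but is weaker than it for $\mu_{p^n}$ with $n\geq2$.

Tian's proof, the only earlier one known to us, has two parts. He first presents
the connected component of $G$ by $d$ equations in $d$ variables having no terms
of degree $2,\dots,p-1$ \cite[Prop.~1.5]{Ti}. For this he applies Raynaud's
embedding theorem to realize it as the kernel of an isogeny of formal groups, and
takes $p$-typical coordinates on both groups. He then identifies the neutral
component of the tubular neighborhood with a ball \cite[Lemma~1.7]{Ti}. We need
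neither the equations nor the ball. Letting one power map $g\mapsto g^r$ act on
the augmentation ideal $J$ of $G$ itself, we obtain $\pi^{s(G)}J\subset J^p$
(Lemma \ref{key}). For an arbitrary presentation, this inclusion forces a gap in
the distances from the origin to the points of the tubular neighborhood, and the
nonzero points of $G$ lie beyond the gap.

Two ideas are taken from earlier work. The power map plays the role of the
$(p-1)$-th roots of unity in \cite{Ti}; the use of their weights on the
augmentation ideal goes back to Tate and Oort \cite{TO}. The comparison of a
linear term with terms of order at least $p$ is also Tian's. Hattori
\cite[Lemma~3.1]{Ha14} used it to bound the lower ramification filtration, and
inequality \eqref{on-G} below appears there, with $\deg(G)$ in place of $s(G)$,
as a consequence of Tian's presentation.

Tian's purpose was to show that the higher level canonical subgroups constructed
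by Fargues \cite{Fa} are steps of the Abbes--Saito filtration. We include this
deduction in Section 2. Nothing in that section is needed for
Theorem \ref{main}.

\subsection{Notation}
We fix an algebraic closure $\Kb$ of $K$ and write $v$ for its valuation, with
$v(\pi)=1$ and $v(0)=\infty$. For a group scheme $G=\Spec(A)$ over $\cO_K$, the
augmentation ideal $J\subset A$ is the ideal of the unit section. Thus
$A=\cO_K\oplus J$ and $\omega_G=J/J^2$. The unit of $G(\Kb)$ is denoted by $0$.

\section{Proof of Theorem \ref{main}}

We begin with the definition of the filtration, following \cite[\S1]{AS03} and
\cite[2.3]{AM}.

\subsection{}\label{def}
Let $G=\Spec(A)$ be as in Theorem \ref{main}. Choose a presentation $A=\cA/I$,
where $\cA$ is a complete Noetherian semi-local ring, formally smooth over
$\cO_K$, whose residue fields are finite over that of $\cO_K$. For a positive
rational number $a=m/n$ in lowest terms, the \emph{$a$-th tubular neighborhood}
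of $G$ is the affinoid variety
\[
X^a=\Sp\bigl(\cA[I^n/\pi^m]^{\wedge}\otimes_{\cO_K}K\bigr),
\]
where the completion is $\pi$-adic. Elements of $\cA$ are analytic functions on
$X^a$. Since the elements of $\cA[I^n/\pi^m]$ are power-bounded, every
$x\in X^a(\Kb)$ satisfies
\begin{equation}\label{tube}
v(f(x))\geq0\quad\text{for }f\in\cA,\qquad
v(f(x))\geq a\quad\text{for }f\in I.
\end{equation}
The set $G(\Kb)$ is the zero locus of $I$ in $X^a(\Kb)$. The points of $G(\Kb)$
lying in the same geometric connected component of $X^a$ as $0$ form a
Galois-stable subgroup $G^a(\Kb)$, independent of the presentation. By
definition, $G^a$ is the schematic closure in $G$ of the corresponding subgroup
of $G\otimes K$. One sets $G^0=G$.

The group law enters the proof only through the next lemma.

\begin{lemma}\label{key}
Let $J$ be the augmentation ideal of an affine group scheme $\Spec(A)$ over
$\cO_K$, and let $c\in\cO_K$. If $cJ\subset J^2$, then $cJ\subset J^p$.
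\end{lemma}

\begin{proof}
For an integer $r\geq1$, let $\sigma_r$ be the $\cO_K$-algebra endomorphism of
$A$ given by the morphism of schemes $g\mapsto g^r$. By the counit axiom, the
comultiplication sends $t\in J$ to $t\otimes1+1\otimes t$ modulo $J\otimes J$.
Induction on $r$ then gives $\sigma_r(t)\equiv rt\pmod{J^2}$. Taking products, we
see that $\sigma_r$ acts on $J^i/J^{i+1}$ as multiplication by $r^i$.

Take for $r$ a primitive root modulo $p$. Suppose that $cJ\subset J^i$ for some
$i$ with $2\leq i\leq p-1$, and let $t\in J$. Since $ct\in J^i$ and
$cJ^2\subset J^{i+1}$, we have
\[
r^i\,ct\equiv\sigma_r(ct)=c\,\sigma_r(t)\equiv r\,ct\pmod{J^{i+1}}.
\]
As $0<i-1<p-1$, the integer $r^i-r$ is prime to $p$, hence a unit in $\cO_K$.
Therefore $cJ\subset J^{i+1}$, and the lemma follows by induction on $i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $s=s(G)$, fix a rational number $a>\frac{ps}{p-1}$, and keep the notation of
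\ref{def}. Let $\cJ\subset\cA$ be the inverse image of $J$, and choose generators
$t_1,\dots,t_N$ of this ideal. For $x\in X^a(\Kb)$, set
\[
\rho(x)=\min_j v(t_j(x))\in[0,\infty].
\]
Lemma \ref{key}, applied to $c=\pi^s$, allows us to write
\[
\pi^st_j=f_j+g_j\qquad\text{with } f_j\in I,\quad g_j\in\cJ^p.
\]
By \eqref{tube}, we have $v(f_j(x))\geq a$ and $v(g_j(x))\geq p\rho(x)$.
Moreover $f_j(x)=0$ if $x\in G(\Kb)$. Taking the minimum over $j$, we get
\begin{align}
s+\rho(x)&\geq\min\{a,\,p\rho(x)\} &&\text{for }x\in X^a(\Kb),\label{on-X}\\
s+\rho(x)&\geq p\rho(x) &&\text{for }x\in G(\Kb).\label{on-G}
\end{align}

Consider the two subsets of $X^a$
\[
U=\{\rho\geq a-s\},\qquad V=\Bigl\{\rho\leq\frac{s}{p-1}\Bigr\}.
\]
They are disjoint, because $a-s>\frac{s}{p-1}$. They cover $X^a$: outside $U$ we
have $s+\rho<a$, so $\rho$ is finite and \eqref{on-X} gives $s+\rho\geq p\rho$.
Now $U$ is the affinoid subdomain defined by the inequalities $v(t_j)\geq a-s$,
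and $V$ is the union of the $N$ affinoid subdomains
$\{v(t_j)\leq\frac{s}{p-1}\}$. Analytic functions glue along any finite covering
of an affinoid by affinoid subdomains \cite[8.2.1]{BGR}. The function equal to
$1$ on $U$ and to $0$ on $V$ is therefore an analytic idempotent, and no
geometric connected component of $X^a$ meets both $U$ and $V$.

The point $0$ lies in $U$, since $\rho(0)=\infty$. Any other point $x$ of
$G(\Kb)$ has $\rho(x)<\infty$, so it lies in $V$ by \eqref{on-G}. Hence
$G^a(\Kb)=\{0\}$, that is, $G^a=0$. \qed

\section{Application to canonical subgroups}

From now on $K$ has characteristic $0$, its residue field is perfect, $p\geq3$,
and $e=v(p)$. All group schemes are commutative.

\subsection{}\label{funct}
We use two known results. The first is the functoriality of the filtration
\cite[2.3.2, 2.3.5]{AM}: for $a>0$, a homomorphism $G\to H$ of finite flat group
schemes over $\cO_K$ maps $G^a(\Kb)$ into $H^a(\Kb)$, and onto $H^a(\Kb)$ if it
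is faithfully flat.

To state the second, let $G$ be a truncated Barsotti--Tate group over $\cO_K$ of
level $n\geq1$ and dimension $d\geq1$. Its \emph{Hodge height} $w\in[0,1]$ is the
$p$-adic valuation, truncated at $1$, of the determinant of the Verschiebung on
the Lie algebra of $G\otimes\cO_K/p$. We quote Fargues's results in the
normalization of \cite[\S2]{Ti}.

\begin{thm}[{Fargues \cite[Th\'eo.~4 and 6]{Fa}}]\label{fargues}
Suppose that $w<3^{-n}$ if $p=3$, and that $w<\frac{1}{2p^{n-1}}$ if $p\geq5$.

\emph{(i)} The group $G[p]^a$ has order $p^d$ whenever
$\frac{ep}{p-1}w<a\leq\frac{ep}{p-1}(1-w)$.

\emph{(ii)} The group $G$ has a canonical subgroup $C_n$ of level $n$. It is a
finite flat closed subgroup with $C_n(\Kb)\simeq(\Z/p^n\Z)^d$ and
$\deg(G/C_n)=\frac{e(p^n-1)}{p-1}w$.
\end{thm}

\begin{thm}[{Tian \cite[Thm.~2.5]{Ti}}]
Under the hypotheses of Theorem \ref{fargues}, one has $G^a=C_n$ for all rational
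$a$ such that
\[
\frac{ep(p^n-1)}{(p-1)^2}\,w<a\leq\frac{ep}{p-1}(1-w).
\]
\end{thm}

\begin{proof}
Put $M=C_n(\Kb)$. By \ref{fargues}(ii), the lower bound on $a$ equals
$\frac{p}{p-1}\deg(G/C_n)$. Theorem \ref{main} gives $(G/C_n)^a=0$, so
$G^a(\Kb)\subset M$ by \ref{funct}. Next, $p^{n-1}\colon G\to G[p]$ is faithfully
flat, so $p^{n-1}G^a(\Kb)=G[p]^a(\Kb)$. This group has order $p^d$ by
\ref{fargues}(i), hence it is all of $p^{n-1}M$. The kernel of $p^{n-1}$ on $M$
is $pM$, so $M=G^a(\Kb)+pM$, and Nakayama's lemma yields $M=G^a(\Kb)$. Taking
schematic closures, we obtain $C_n=G^a$.
\end{proof}

\end{document}
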